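\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\inv}{^{-1}}

\begin{document}

\title[Normal modes with compact symmetry]{Normal modes on convex energy
surfaces with compact symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We count nonlinear normal modes in singular reduced spaces without
assuming that the energy is small. Suppose a convex reversible energy
surface is invariant under a compact group acting linearly, with no zero
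weights, on the configuration space. Then the number of its brake orbits,
counted modulo the group, is at least the number of irreducible summands
of the configuration space. The bound is optimal.

For many representations we show that the number is always infinite. No
pinching, nondegeneracy or nonresonance condition is imposed.
\end{abstract}

\maketitle

\section{Introduction}

The theorems of Weinstein and Moser on nonlinear normal modes \cite{W, Ms},
and their extensions to systems with symmetry \cite{LT, Le, O, GiL},
concern energies close to that of an equilibrium. Our aim is to count the
normal modes of a symmetric mechanical system on an arbitrary convex
energy surface, at the singular value zero of the moment map.

The setting is the following. A compact Lie group $K$ acts orthogonally on
a Euclidean space $E$ of dimension $N\geq 1$. The action lifts to
$V=T^*E=E\times E$, with moment map
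$\la\Phi(q,p),\xi\ra=\la p,\xi q\ra$. By an {\bf admissible energy
surface} we mean a smooth compact hypersurface $\Sigma\subset V$ which
encloses the origin, has positive definite second fundamental form, and is
invariant under $K$ and under the time reversal $(q,p)\mapsto(q,-p)$.

We prove the following theorem; its terms are discussed right after it.

\begin{theorem}\label{main}
Let $\Sigma\subset T^*E$ be an admissible energy surface.
\begin{enumerate}
\item Suppose that a maximal torus of $K$ fixes no nonzero vector of $E$.
If $E$ is a direct sum of $b$ irreducible representations, then $\Sigma$
carries at least $b$ brake orbits which are $K$-distinct.
\item Suppose that $K$ fixes no nonzero vector of $E$ and that no $K$ orbit
in $E\smallsetminus\{0\}$ is a mod $2$ homology sphere. Then $\Sigma$
carries infinitely many $K$-distinct brake orbits.
\end{enumerate}
\end{theorem}

A {\bf brake orbit} is a periodic trajectory on $\Sigma$ which meets
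$\{p=0\}$. In other words the system oscillates between two positions of
rest, as it does in a normal mode of a harmonic oscillator. The notion does
not depend on the Hamiltonian used to define $\Sigma$. Two brake orbits are
{\bf $K$-distinct} if no element of $K$ carries one onto the other. A {\bf
mod $2$ homology sphere} is a space with the $\F_2$-homology of some $S^n$,
$n\geq0$.

Since $\Phi$ is conserved and vanishes on $\{p=0\}$, brake orbits have zero
momentum. Hence $K$-distinct brake orbits project to distinct periodic
orbits in the symplectic stratified space $V_0=\Phi\inv(0)/K$ of
\cite{SL}. Under the hypotheses of the theorem the stratum of $V_0$ through
the origin is a single point. This is the case which motivated
\cite{LT, Le}.

If $U$ is an invariant potential with positive definite Hessian and
$dU(0)=0$, then every level of $\frac12|p|^2+U(q)$ above the minimum is
admissible. So are the small levels of any invariant Hamiltonian, even in
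$p$, near a nondegenerate minimum at the origin. In particular part (2)
gives infinitely many relative normal modes on {\em each} such level.

The bound in part (1) is attained whenever $K$ is transitive on the unit
sphere of each irreducible summand $E_j$. Indeed, if the ratios of the
frequencies $\omega_j>0$ are irrational, the ellipsoid
$\sum\omega_j(|q_j|^2+|p_j|^2)=1$ has exactly $b$ brake orbits modulo $K$.
This covers every action of a torus without fixed vectors, for which
$b=N/2$. It also covers any number of copies of the defining representation
of $U(m)$, $SU(m+1)$, $Sp(m)$ or $SO(2m)$.

Without symmetry, the problem goes back to Seifert \cite{Se}, who asked for
$N$ brake orbits. The closest predecessor of Theorem~\ref{main} settles his
question for convex surfaces when $K=\{\pm1\}$:

\begin{theorem}[Liu and Zhang, \cite{LZ2}]\label{theorem_LZ}
A compact convex $C^2$ hypersurface in $T^*\R^N$ which is invariant under
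time reversal and under $-1$ carries at least $N$ geometrically distinct
brake orbits.
\end{theorem}

For trivial $K$, Gao and Li \cite{GL1, GL2} recently obtained three brake
orbits when $N\geq3$, and $N$ of them in the nondegenerate case. These
results count individual orbits. When $\dim K>0$ brake orbits come in
continuous families, and a single family already meets such bounds. For
some groups, $SO(2m)$ with $m\geq2$ for instance, one can restrict to a
fixed subspace and apply Theorem~\ref{theorem_LZ}. This device is not
available for a circle or for $Sp(1)$ acting freely. On the other hand, the
estimates of \cite{LT, Le, O, GiL} do count orbits modulo the group, but
they are perturbative. One is led to ask:
\begin{itemize}
\item In a singular reduced space, does the number of normal modes of a
harmonic oscillator remain a lower bound at all energies, as long as the
energy surface is convex?
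\end{itemize}
Part (1) of Theorem~\ref{main} says that it does for actions without zero
weights.

The theorem has limits which should be stated. It needs reversibility, and
it does not prove Seifert's conjecture for trivial $K$. Also, it sees only
those periodic orbits of $V_0$ which come from brake orbits. One would like
$\frac12\dim V_0$ periodic orbits of all kinds on every convex level, and
we do not prove this. For a circle acting freely that number is $N-1$,
which is also the bound of \cite{Le} at low energy. Theorem~\ref{main}
gives $N/2$, the optimal number of brake orbits, at all energies.

The paper closes with Proposition~\ref{last prop}, which turns part (2)
into a test that is easy to apply to a given representation.

\subsection*{Acknowledgments}
The overall scheme of the proof is due to \c{C}ineli, Ginzburg and G\"urel
\cite{CGG}: Smith's inequality and index recurrence force the filtered
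homology to have rank one, and orbits are then counted in a short interval
of periods. Gao and Li \cite{GL1, GL2} carried it over to isolated brake
orbits. For finite $K$, Proposition~\ref{prop_spheres} below is a Morse
theoretic form of their rank one theorem. The index formulas and the
recurrence lemma are versions of results of Bott \cite{Bo}, Long and Zhu
\cite{LoZ}, and Liu and Zhang \cite{LZ1}; we include their proofs. What we
add is the rank one theorem for group orbits of brake orbits and the
reduction to groups of rank one. We also use a characteristic class of $K$,
in the manner of \cite{FR}, to limit the contribution of a degenerate
iterate. Such iterates are the obstacle in \cite{GL2}.

\section{Proof of Theorem~\ref{main}}

From now on we assume that $\Sigma$ carries only finitely many $K$-distinct
brake orbits. We begin by reducing part (1) to groups of rank one.

Let $S\subset K$ be a closed subgroup with $E^S\neq0$, and let $Z$ be the
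identity component of its centralizer. The subspace $T^*E^S$ is preserved
by the flow, and $\Sigma\cap T^*E^S$ is an admissible energy surface for
the normalizer of $S$. Its brake orbits are brake orbits of $\Sigma$. They
form finitely many $Z$ orbits. Indeed, for $y\in E^S$ the tangent space at
$y$ to the compact manifold $(K\cdot y)^S$ is $\fk^S\cdot y$, so the $Z$
orbits in this manifold are open and hence finite in number. We will prove
the following special case.

\begin{theorem}\label{theorem_rank1}
Suppose that $K$ is connected of rank one and acts on
$E\smallsetminus\{0\}$ with finite isotropy groups. Put $\delta=\dim K+1$.
Then $\delta$ divides $N$. If an admissible energy surface carries only
finitely many $K$-distinct brake orbits, then at least $N/\delta$ of them
are $K$-distinct.
\end{theorem}

In fact the $N/\delta$ orbits we find have different periods for the
homogeneous Hamiltonian introduced below. To deduce part (1), let $T$ be a
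maximal torus of $K$, with $E^T=0$, and let $S\subset T$ be a subtorus of
codimension one with $E^S\neq0$. The group $Z/S$ is connected of rank one.
Its isotropy groups on $E^S\smallsetminus\{0\}$ are finite, because an
infinite one would contain a conjugate of $T/S$. Put
$\delta_S=\dim (Z/S)+1$. We get $\dim E^S/\delta_S$ brake orbits in
$T^*E^S$ with different periods, and these are $K$-distinct.

Moreover $S$ is a maximal torus of the isotropy group in $K$ of every
nonzero vector of $E^S$. Therefore subtori which are not conjugate in $K$
produce $K$-distinct orbits. Altogether we have at least
\begin{equation}\label{eq_e}
e(E)=\sum_{S}\frac{\dim E^S}{\delta_S}
\end{equation}
$K$-distinct brake orbits, where $S$ runs over the codimension one subtori
of $T$, one from each $K$-conjugacy class. The function $e$ is additive
under direct sums. It is a positive integer on each irreducible summand of
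$E$: every term is an integer by Theorem~\ref{theorem_rank1}, and the
identity component of the kernel of a weight gives a nonzero term. Hence
$e(E)\geq b$.

Here is the plan for the rest of the proof. Brake orbits are the critical
points of a function with sublevel sets $Y_t$. We show, for an arbitrary
compact group $K$, that each nonempty $Y_t$ is a mod $2$ homology sphere.
Part (2) follows by looking at the lowest critical level. In the situation
of Theorem~\ref{theorem_rank1} the dimension of the sphere grows by at most
$\delta$ at each critical level. We then find an interval of values of $t$,
too short to contain two iterates of one orbit, over which the dimension
grows by more than $N-\delta$. Homology has coefficients in $\F_2$ unless
we say otherwise.

\subsection*{The spaces $Y_t$.}
Let $H$ be the function on $V$ which is positively homogeneous of degree
two and equals $1$ on $\Sigma$. It is $C^1$, and away from the origin it is
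smooth with positive definite Hessian. All trajectories are parametrized by
the flow of $H$.

A {\bf chord} of length $t$ is a trajectory $(q,p):[0,t]\to\Sigma$ with
$p(0)=p(t)=0$. We identify it with the path $q$. By reversibility a
trajectory is symmetric about every zero of $p$. The zeros are isolated,
since $\la q,\dot p\ra=-2$ at each of them. So a chord extends to a brake
orbit, on which the zeros of $p$ form an arithmetic progression. A chord is
{\bf prime} if it joins consecutive zeros. We write $x^m$ for the chord
which starts at the same point as $x$ and is $m$ times as long.

Let $x_1,\ldots,x_r$ represent the $K$ orbits of prime chords, and let
$a_1\leq\cdots\leq a_r$ be their lengths. Put $a=a_1$. The periods of the
brake orbits are the numbers $2a_j$. We call $t>0$ {\bf regular} if it is
not an integer multiple of any $a_j$.

The Lagrangian $\cL(q,v)=\max_p(\la p,v\ra-H(q,p))$ is homogeneous of
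degree two, even in $v$, $C^1$, and smooth away from the origin with
bounded second derivatives. The matrix $\cL_{vv}=H_{pp}\inv$ is uniformly
positive definite, and $\cL_{qq}=-(H_{qq}-H_{qp}H_{pp}\inv H_{pq})$ is
uniformly negative definite. Comparing $H$ with multiples of $|q|^2+|p|^2$
gives positive constants with
\begin{equation}\label{eq_pinch}
c_1|v|^2-c_2|q|^2\leq\cL(q,v)\leq c_3|v|^2-c_4|q|^2 .
\end{equation}
For $q\in H^1([0,1],E)$ set
$$
S_t(q)=\int_0^1 t\,\cL(q,\dot q/t)\,ds,\qquad
A_t(q)=\max_{c\in E}S_t(q+c).
$$
Thus $S_t(q)$ is the action of $q$ reparametrized by $[0,t]$. The nonzero
critical points of $S_t$ are the positive multiples of the chords of length
$t$. The maximum is attained at a unique point, by concavity. Since
$\partial_tS_t=-\int H$, the open cones
$$
Y_t=\{q\in H^1([0,1],E)/E\mid A_t(q)<0\}
$$
increase with $t$. By \eqref{eq_pinch} they are empty for small $t$ and
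nonempty for large $t$.

The second variation of the action at a chord $x$ of length $t$ is negative
definite on the constant paths. We write its index as $N+i(x)$, so that
$i(x)\geq0$, and its nullity as $\nu(x)$. A null vector is a Jacobi field
determined by its initial position, so $\nu(x)\leq N$. The {\bf critical
group} of $x$ is
$$
C_*(x)=H_*(Y_t\cup\R_{>0}K\cdot x,\;Y_t).
$$
For regular $t$, let $\beta(t)=\dim H_*(Y_t)$ and let $\chi(t)$ be the
Euler characteristic of $Y_t$.

\begin{lemma}\label{lemma_Morse}
Let $t<t'$ be regular.
\begin{itemize}
\item[(i)] The integral homology of $Y_t$ is finitely generated, and
$Y_s=\emptyset$ exactly when $s\leq a$. If $(t,t')$ contains at most one
length of a chord, then $H_*(Y_{t'},Y_t)=\bigoplus C_*(x)$, the sum being
over the $K$ orbits of chords with length in $(t,t')$.
\item[(ii)] If $H_n(Y_{t'},Y_t)\neq0$, then some chord $x$ with length in
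$(t,t')$ satisfies $i(x)\leq n\leq i(x)+\nu(x)-1$.
\item[(iii)] The number $t/2$ is regular, $\beta(t/2)\leq\beta(t)$, and
$\beta(t)$ is even.
\item[(iv)] If $x$ is a chord and $\nu(x^m)=\nu(x)$, then
$C_{n+i(x^m)}(x^m)\cong C_{n+i(x)}(x)$ for all $n$.
\item[(v)] A chord $x$ of length $a$ has $i(x)=0$ and
$C_*(x)\cong H_*(K\cdot x)$.
\end{itemize}
\end{lemma}

\begin{proof}
We use broken extremals. For a large constant $c_5$ and a small constant
$c_6>0$ the function $\cL+c_5|q|^2-c_6|v|^2$ is convex. By Poincar\'e's
inequality the action is then uniformly convex on the paths $[0,h]\to E$
with given endpoints $y,y'$, provided $h$ is at most some $h_0>0$. Let
$\sigma_h(y,y')$ be its minimum. The function $\sigma_h$ is symmetric in
$y,y'$ and is $C^1$ in $(h,y,y')$. It is smooth where $(y,y')\neq0$, by the
implicit function theorem, and there $\partial_h\sigma_h=-H<0$.

Fix $t_0$ and an integer $M\geq t_0/h_0$. For $s\leq t_0$ and
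$z\in E^{M+1}$ put
$$
F_s(z)=\sum_{j=1}^M\sigma_{s/M}(z_{j-1},z_j),\qquad
G_s(z)=\max_{c\in E}F_s(z+c).
$$
As an infimum of uniformly concave functions, $F_s(z+c)$ is uniformly
concave in $c$. So $G_s$ is a $C^1$ function on $E^{M+1}/E$, and
$\partial_sG_s<0$ away from the origin.

Consider the evaluation map $q\mapsto z=(q(j/M))_j$. The function $A_s$ is
convex on each fiber, being a maximum of convex functions, and
$A_s(q)\geq G_s(z)$. Equality holds for the broken extremal through $z+c$,
where $c$ maximizes $F_s(z+c)$. Indeed that path is critical for $S_s$ in
the direction of the constants, and $S_s$ is concave in that direction.
Linear interpolation in the fibers now shows that evaluation is an
equivariant homotopy equivalence from $Y_s$ to $\{G_s<0\}$. The homotopy
fixes the chords of length $s$, so the critical groups may also be computed
in $E^{M+1}/E$.

On the part of the unit sphere of $E^{M+1}/E$ where $G_{t_0}<0$, define
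$f(z)$ by $G_{f(z)}(z)=0$. Then $f$ is an invariant $C^1$ function with
compact sublevel sets, and $Y_s\simeq\{f<s\}$. Its critical points at level
$s$ correspond to the chords of length $s$, and it is smooth near them. At
a chord $x$ its Hessian is a positive multiple of the restriction of
$d^2G_s$ to the sphere. The radial direction is null for $d^2G_s$, so $f$
has index $i(x)$ and nullity $\nu(x)-1$.

Statement (i) is now Morse theory for a function with finitely many
critical orbits on each level \cite[Chapter I]{Ch}. Statement (v) holds
because $a$ is the minimum of $f$. For (ii), make a $C^2$-small
perturbation of $f$ near its critical set so that all critical points
become nondegenerate. Those near $x$ have index between $i(x)$ and
$i(x)+\nu(x)-1$.

For (iii), note that twice the length of a chord is again such a length.
Take $M$ even. The involution $z_j\mapsto z_{M-j}$ preserves $G_t$. On its
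fixed space $G_t$ equals twice the function $G_{t/2}$ built with $M/2$
steps. By Smith theory \cite[\S III.7]{Br}, the fixed set of an involution
of a manifold with finite total mod $2$ Betti number has no larger total
Betti number, and has the same Euler characteristic mod $2$. So
$\beta(t/2)\leq\beta(t)$ and $\beta(t/2)\equiv\beta(t)$ mod $2$. Finally
$\beta(t/2^j)=0$ for large $j$.

Statement (iv) is proved as in Gromoll and Meyer \cite{GM}. Use $M$ steps
for $x$ and $mM$ steps for $x^m$, and call the resulting functions $f$ and
$f_m$. Extend them to be homogeneous of degree zero. Identify $E^{mM+1}$
with the even $2mM$-periodic sequences. Then $F_s$ is half of a sum over a
full period, and that sum is invariant under the shift by $2M$. Averaging
over these shifts gives a splitting $E^{mM+1}=P\oplus Q$, where
$P\cong E^{M+1}$ consists of the $2M$-periodic sequences and $Q$ of those
with average zero. By shift invariance, $dF_s$ vanishes on $Q$ at every
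point of $P$. The constants lie in $P$, so the same is true of $dG_s$ and
of $df_m$. Also $f_m=mf$ on $P/E$.

Thus the Hessian of $f_m$ at $x^m$ is block diagonal. Since
$\nu(x^m)=\nu(x)$, its block on $Q$ is nondegenerate, of index
$i(x^m)-i(x)$. By the Morse lemma with parameters, $f_m$ has the form
$mf(u)+|\zeta_+|^2-|\zeta_-|^2$ near $K\cdot x^m$. Here $u$ varies in a
neighborhood of $K\cdot x$ in the unit sphere of $P/E$, and $\zeta_\pm$ lie
in vector bundles over this neighborhood. The bundle of $\zeta_-$ has rank
$i(x^m)-i(x)$, and the Thom isomorphism gives (iv).
\end{proof}

\begin{lemma}\label{lemma_null}
There is a constant $D$ such that the inclusion $Y_t\subset Y_{t+D}$ is
null homotopic for every $t>a$.
\end{lemma}

\begin{proof}
View $q\in Y_t$ as a path on $[0,t]$, and let $q_s$ be its extension to
$[0,t+s]$ by the constant $q(t)$. Since $\cL(\cdot,0)\leq0$, we have
$q_s\in Y_{t+s}$. So the inclusion is homotopic to $q\mapsto q_D$.

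Fix a unit vector $y\in E$. Let $w(s)$ be zero on $[0,t]$ and equal to
$y\sin(2\pi(s-t)/D)$ on $[t,t+D]$. If $D$ is large, then
$c_3\|\dot w\|^2-c_4\|w\|^2=-\gamma<0$, the norms being those of $L^2$.
Consider $(1-\lambda)q_D+\lambda w+c$ with $0\leq\lambda\leq1$ and
$c\in E$. Its action on $[0,t]$ is at most $(1-\lambda)^2A_t(q)$. On
$[t,t+D]$ it is a constant plus $\lambda w$, and $w$ has mean zero. By
\eqref{eq_pinch} its action there is at most $-\gamma\lambda^2$. Hence
$(1-\lambda)q_D+\lambda w$ stays in $Y_{t+D}$, and it ends at $w$.
\end{proof}

\subsection*{The indices of the iterates.}
Let $x$ be a prime chord of length $\tau$, and let $(q,p)$ be its
$2\tau$-periodic extension. The second variation is the integral of
$$
\la\cL_{vv}\dot\eta,\dot\eta\ra+2\la\cL_{vq}\eta,\dot\eta\ra
+\la\cL_{qq}\eta,\eta\ra .
$$
This expression is invariant under the reflections of the time axis in the
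points of $\tau\Z$. Integrating over $[0,2\tau]$, we get a Hermitian form
on the complex valued $\eta$ with $\eta(s+2\tau)=e^{i\theta}\eta(s)$. Let
$B(\theta)$ be its index. The form is degenerate only when $e^{i\theta}$ is
a Floquet multiplier. So $B$ is a step function on $(0,\pi)$. Let
$2\pi\alpha_n$ be the arguments in $(0,\pi)$ of the multipliers on the unit
circle, and let $b_n$ be the jump of $B$ at $2\pi\alpha_n$. Write $B_+$ for
the value of $B$ at small positive $\theta$, and put
$$
\mu=\frac1{2\pi}\int_0^\pi B(\theta)\,d\theta
=\frac{B_+}2+\sum_n b_n\Bigl(\frac12-\alpha_n\Bigr)\geq0 .
$$

\begin{lemma}\label{lemma_index}
With $m'=\lfloor(m-1)/2\rfloor$ we have
\begin{equation}\label{eq_Bott}
i(x^m)=i(x)+B_+m'+\sum_n b_n\bigl(m'-\lfloor m\alpha_n\rfloor\bigr)+R(m).
\end{equation}
Both $R(m)$ and $\nu(x^m)$ depend only on the parity of $m$ and on which of
the numbers $m\alpha_n$ are integers. If $m$ is odd and none of them is an
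integer, then $R(m)=0$ and $\nu(x^m)=\nu(x)$. In particular $i(x^m)-m\mu$
is bounded. Moreover,
\begin{itemize}
\item[(i)] $i(x^m)$ is a nondecreasing function of $m$;
\item[(ii)] $i(x^m)+\nu(x^m)\leq m\mu$;
\item[(iii)] $B_+\geq N+1$.
\end{itemize}
\end{lemma}

\begin{proof}
Identify variations on $[0,m\tau]$ with even $2m\tau$-periodic functions,
and decompose these under translation by $2\tau$. The pieces correspond to
$\theta=2\pi j/m$. They are orthogonal for the second variation, and the
reflection $s\mapsto-s$ exchanges $\theta$ and $-\theta$. So the second
variation of $x^m$ is a direct sum of that of $x$, of the forms with
$\theta=2\pi j/m$ for $0<j<m/2$, and, when $m$ is even, of one more form
which does not depend on $m$. The number of $j$ with $m\alpha_n<j<m/2$ is
$m'-\lfloor m\alpha_n\rfloor$. This proves \eqref{eq_Bott} and the
assertions about $R$ and $\nu$.

For (i), extend a variation from $[0,m\tau]$ to $[0,(m+1)\tau]$ by a
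constant. This does not increase the second variation, because
$\cL_{qq}<0$.

For (ii), note that $N+i+\nu$ is the largest dimension of a subspace on
which the second variation is nonpositive. The chord $x^{jm}$ consists of
$j$ copies of $x^m$, traversed alternately forward and backward. Matching
variations at the junctions imposes $(j-1)N$ linear conditions. Hence
$i(x^{jm})+\nu(x^{jm})\geq j\,(i(x^m)+\nu(x^m))$. Divide by $j$ and let
$j\to\infty$.

For (iii), substitute $\eta=e^{i\lambda s}\zeta$, where
$\lambda=\theta/2\tau$ and $\zeta$ is $2\tau$-periodic. We obtain a family
of forms $\mathcal Q_\lambda$ on a fixed space, and $\mathcal Q_0$ is
negative definite on the $N$-dimensional space of constants. Both $(q,p)$
and $(\dot q,\dot p)$ are periodic solutions of the linearized equations,
the former by homogeneity. So $\zeta_0=q+i\dot q$ lies in the kernel of
$\mathcal Q_0$. Differentiating in $\lambda$,
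$$
\frac{d}{d\lambda}\Big|_{\lambda=0}\mathcal Q_\lambda(\zeta_0)
=2\int_0^{2\tau}\bigl(\la\dot p,q\ra-\la p,\dot q\ra\bigr)ds
=-4\int_0^{2\tau}H\,ds=-8\tau .
$$
The mixed terms between $\zeta_0$ and the constants are $O(\lambda)$. Hence
for small $\lambda>0$ the form $\mathcal Q_\lambda$ is negative definite on
the span of $\zeta_0$ and the constants.
\end{proof}

Let $\mu_j$ be the number $\mu$ of $x_j$, and put $\rho_j=\mu_j/a_j$. Fix
an even integer $m_*>0$ which is a multiple of the denominators of all the
rational $\alpha_n$, for all the $x_j$. The chords $x_j^m$ and
$x_j^{\gcd(m,m_*)}$ have the same nullity. By Lemma~\ref{lemma_Morse}(iv),
\begin{equation}\label{eq_periodic}
\text{the graded space } C_{*+i(x_j^m)}(x_j^m) \text{ depends only on $j$
and on $m$ mod } m_* .
\end{equation}

\begin{lemma}\label{lemma_return}
Let $\varepsilon>0$ and $l_0\geq1$. There is an unbounded set of numbers
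$C>0$, with bounded gaps, for each of which there are positive multiples
$k_j$ of $m_*$ and even integers $d_j$ such that, for all $j$,
\begin{itemize}
\item[(i)] $|k_ja_j-C|<\varepsilon$ and $|d_j-k_j\mu_j|<\varepsilon$;
\item[(ii)] $i(x_j^{k_j+l})=d_j+i(x_j^l)$ for $1\leq l\leq l_0$;
\item[(iii)] $i(x_j^{k_j-1})\leq d_j+i(x_j)-N-1$ and
$\nu(x_j^{k_j-1})=\nu(x_j)$.
\end{itemize}
\end{lemma}

\begin{proof}
A linear flow on a torus returns to any neighborhood of its starting point
with bounded gaps. So the set of $C$ for which all the numbers
$C/(2m_*a_j)$ and $C\alpha_n/(2m_*a_j)$ are very close to integers has
bounded gaps; here $\alpha_n$ runs over the angles belonging to $x_j$. Let
$k_j$ be the multiple of $2m_*$ nearest to $C/a_j$. Then $k_j\alpha_n$ is
very close to an even integer $k_{jn}$, and equals it when $\alpha_n$ is
rational. Put
$$
d_j=B_+k_j/2+\sum_n b_n(k_j/2-k_{jn}).
$$
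This is an even integer. If the approximation is good enough, then (i)
holds, and
$\lfloor(k_j+l)\alpha_n\rfloor=k_{jn}+\lfloor l\alpha_n\rfloor$ for
$1\leq l\leq l_0$. Also $(k_j-1)\alpha_n$ lies strictly between $k_{jn}-1$
and $k_{jn}$. Substituting in \eqref{eq_Bott} gives (ii), and gives
$i(x_j^{k_j-1})=d_j+i(x_j)-B_+$. Now (iii) follows from
Lemma~\ref{lemma_index}.
\end{proof}

We call such a number $C$ an {\bf $(\varepsilon,l_0)$-return time}. We
always take $\varepsilon$ so small that $\varepsilon<a/4$, that
$(1+\rho_j)\varepsilon<1$ for all $j$, and that $2\varepsilon<a_j-a$
whenever $a_j>a$. Then $C+a/2$ is regular, and the chords shorter than
$C+a/2$ are the $K$-translates of the $x_j^m$ with $m\leq k_j$. Furthermore
$|d_j-\rho_jC|<1$. Since the $d_j$ are even, for large $C$
\begin{equation}\label{eq_cluster}
\text{either } d_j=d_{j'} \text{ or } |d_j-d_{j'}|\geq c_7\,C,
\end{equation}
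with a constant $c_7>0$ which depends only on the $\rho_j$.

\subsection*{The homology of $Y_t$.}
We now combine the preceding lemmas. The group $K$ is still arbitrary.

\begin{proposition}\label{prop_spheres}
For every regular $t>a$ the space $Y_t$ is a mod $2$ homology sphere. If
$C$ is a sufficiently large return time, then the dimension of the sphere
$Y_{C+a/2}$ is $d_j-1$ for some $j$.
\end{proposition}

\begin{proof}
Given a regular $t>D+a+1$, choose $D'\in[D,D+1]$ so that $t\pm D'$ are
regular. By Lemma~\ref{lemma_null}, the reduced group $\tilde H_n(Y_t)$
injects into $H_n(Y_t,Y_{t-D'})$ and is a quotient of
$H_{n+1}(Y_{t+D'},Y_t)$. An interval of length $D'$ contains a bounded
number of lengths $ma_j$, and the critical groups have bounded dimension by
\eqref{eq_periodic}. Therefore $\beta$ is bounded, and so is $\chi$.

Next take $t=C+a/2$ for a large return time $C$, and suppose
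$\tilde H_n(Y_t)\neq0$. Apply Lemma~\ref{lemma_Morse}(ii) to the two pairs
above. We get a chord $x_j^m$ with $m\leq k_j$ and a chord $x_{j'}^{m'}$
with $m'>k_{j'}$. Their lengths are within $D+1$ of $t$, and
$$
i(x_j^m)\leq n\leq i(x_j^m)+\nu(x_j^m)-1,\qquad
i(x_{j'}^{m'})\leq n+1\leq i(x_{j'}^{m'})+\nu(x_{j'}^{m'})-1 .
$$
Thus $n$ is within a constant, independent of $C$, of both $d_j$ and
$d_{j'}$. By \eqref{eq_cluster}, $d_j=d_{j'}$. Lemma~\ref{lemma_index}(ii)
gives $n+1\leq k_j\mu_j<d_j+1$. Lemma~\ref{lemma_index}(i) and
Lemma~\ref{lemma_return}(ii) give
$n+1\geq i(x_{j'}^{k_{j'}+1})\geq d_{j'}$. Hence $n=d_j-1$. In particular
the reduced homology of $Y_t$ lies in odd degrees, and
\begin{equation}\label{eq_euler}
\chi(C+a/2)=2-\beta(C+a/2).
\end{equation}

Since $\beta$ is even, it remains to show that $\beta\leq2$. Suppose not.
Then $\beta>2$ on an open interval $I$ of regular values. By
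Lemma~\ref{lemma_Morse}(iii), $\beta>2$ at all regular points of the
intervals $2^sI$, $s\geq0$. The lengths of these intervals tend to
infinity. Return times have bounded gaps, so for every $\varepsilon$ and
$l_0$ there are arbitrarily large $(\varepsilon,l_0)$-return times with
$\beta(C+a/2)>2$. For these, $\chi(C+a/2)<0$ by \eqref{eq_euler}.

Choose such return times $C^{(1)},C^{(2)},\ldots$ inductively, with
integers $k_j^{(s)}$, and put $h_j^{(s)}=k_j^{(1)}+\cdots+k_j^{(s)}$. We
require that the sum of all the $\varepsilon$'s be less than $a/4$, and
that the $l_0$ of $C^{(s+1)}$ be at least $\max_jh_j^{(s)}$. Let
$\chi_j(m)$ be the Euler characteristic of $C_*(x_j^m)$. By
\eqref{eq_periodic}, Lemma~\ref{lemma_return}(ii) and the evenness of the
$d_j$,
$$
\chi_j(k_j^{(s+1)}+l)=\chi_j(l)\qquad\text{for }1\leq l\leq h_j^{(s)} .
$$
The number $t_s=C^{(1)}+\cdots+C^{(s)}+a/2$ is regular, and $ma_j<t_s$ if
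and only if $m\leq h_j^{(s)}$. By Lemma~\ref{lemma_Morse}(i) and induction
on $s$,
$$
\chi(t_s)=\sum_j\sum_{m=1}^{h_j^{(s)}}\chi_j(m)
=\sum_{s'=1}^s\chi(C^{(s')}+a/2)\leq-s .
$$
This contradicts the boundedness of $\chi$.
\end{proof}

Part (2) of Theorem~\ref{main} follows at once. For $t$ slightly larger
than $a$, Lemma~\ref{lemma_Morse}(i) and (v) give
$$
H_*(Y_t)=\bigoplus_{a_j=a}H_*(K\cdot x_j).
$$
A chord is determined by its initial position, so each $K\cdot x_j$ is
diffeomorphic to a $K$ orbit in $E\smallsetminus\{0\}$. If $K$ fixes no
nonzero vector, this is a closed manifold other than a point, and its total
mod $2$ Betti number is at least two. By Proposition~\ref{prop_spheres}
there is exactly one summand, and $K\cdot x_1$ is a mod $2$ homology
sphere. Under the hypotheses of part (2) this is impossible, so our
standing finiteness assumption fails.

We turn to Theorem~\ref{theorem_rank1}. For regular $t$, let $\kappa(t)-1$
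be the dimension of the homology sphere $Y_t$, with $\kappa(t)=0$ when
$Y_t$ is empty. The next lemma is the step in which the symmetry controls
degenerate iterates.

\begin{lemma}\label{lemma_LS}
Under the hypotheses of Theorem~\ref{theorem_rank1}, $\delta$ divides $N$.
If $t<t'$ are regular and $(t,t')$ contains $s$ different lengths of
chords, then $\kappa(t)\leq\kappa(t')\leq\kappa(t)+s\delta$.
\end{lemma}

\begin{proof}
We have $H^*(BK;\Q)=\Q[u]$ with $\deg u=\delta$. Let $Y$ be a manifold with
the rational homology of $S^{n-1}$, on which $K$ acts with finite isotropy
groups. Then $H^*_K(Y;\Q)=H^*(Y/K;\Q)$ vanishes in high degrees. By the
Gysin sequence of $Y\times_KEK\to BK$, the Euler class is therefore
nonzero. So $\delta$ divides $n$, and
$H_K^*(Y;\Q)=\Q[u]/(u^{n/\delta})$. Taking for $Y$ the unit sphere of $E$,
we see that $\delta$ divides $N$.

A mod $2$ homology sphere with finitely generated integral homology is a
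rational homology sphere of the same dimension. The isotropy groups of $K$
on the model $\{f<t\}$ of $Y_t$ are finite, since $E^{M+1}/E\cong E^M$.
Hence $\kappa(t)/\delta$ is the least exponent $n$ for which $u^n$ vanishes
on $Y_t$. It follows that $\kappa$ is nondecreasing.

Let $c$ be a critical value of $f$. The critical set at level $c$ is a
finite union of $K$ orbits with finite isotropy, so $u$ vanishes on an
invariant neighborhood $W$ of it. For small $\epsilon>0$ the equivariant
deformation lemma pushes $\{f<c+\epsilon\}$ into $\{f<c-\epsilon\}\cup W$.
If $u^n$ vanishes on $\{f<c-\epsilon\}$, then $u^{n+1}$ vanishes on this
union, and hence on $\{f<c+\epsilon\}$. So $\kappa$ grows by at most
$\delta$ at $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_rank1}]
Let $s$ be the number of different values among $a_1,\ldots,a_r$. We must
show that $s\geq N/\delta$. Take a large return time $C$, and put
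$$
c=(k_1-1)a,\qquad n=i(x_1^{k_1-1}).
$$
By Lemma~\ref{lemma_Morse}(v), $i(x_1)=0$ and $C_0(x_1)\neq0$. So
Lemma~\ref{lemma_return}(iii) and Lemma~\ref{lemma_Morse}(iv) give
$$
n\leq d_1-N-1,\qquad C_n(x_1^{k_1-1})\neq0 .
$$
Thus $H_n(Y_{t'},Y_t)\neq0$ for $t<c<t'$ close to $c$. Both spaces are
homology spheres, so either $n=\kappa(t)$ or $n=\kappa(t')-1$. In both
cases Lemma~\ref{lemma_LS} yields
$$
n\leq\kappa(t')\leq n+\delta .
$$

By our choice of $\varepsilon$, the only lengths of chords between $t'$ and
$C+a/2$ are the numbers $k_ja_j$. Indeed, if $a_j=a$ then $k_j=k_1$, while
if $a_j>a$ then
$(k_j-1)a_j<C+\varepsilon-a_j<C-\varepsilon-a<c$. Equal values of $a_j$
give equal values of $k_j$, so there are at most $s$ such lengths. Applying
Lemma~\ref{lemma_LS} again,
$$
n\leq\kappa(C+a/2)\leq n+(s+1)\delta .
$$
By Proposition~\ref{prop_spheres}, $\kappa(C+a/2)=d_j$ for some $j$. The
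difference $n-d_1$ is bounded independently of $C$, so \eqref{eq_cluster}
forces $d_j=d_1$. Therefore
$$
d_1\leq d_1-N-1+(s+1)\delta .
$$
This says that $s>N/\delta-1$. Since $N/\delta$ is an integer,
$s\geq N/\delta$.
\end{proof}

This completes the proof of Theorem~\ref{main}. Part (2) becomes
considerably stronger when it is applied to fixed subspaces, and we record
the resulting test together with two examples.

\begin{proposition}\label{last prop}
Suppose $K$ has a closed subgroup $S$ with $E^S\neq0$ such that no orbit of
the normalizer of $S$ in $E^S\smallsetminus\{0\}$ is a point or a mod $2$
homology sphere. Then every admissible energy surface in $T^*E$ carries
infinitely many $K$-distinct brake orbits. This is the case when
\begin{itemize}
\item[(i)] $K=SO(3)$ and $E$ is a sum of copies of the representation on
traceless symmetric matrices;
\item[(ii)] $K=SU(2)$, the element $-1\in K$ acts on $E$ as $-1$, and $E$
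is not a sum of copies of $\C^2$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose there were only finitely many $K$-distinct brake orbits. As we saw
at the start of this section, $\Sigma\cap T^*E^S$ would then carry only
finitely many modulo the normalizer of $S$. This contradicts part (2) of
Theorem~\ref{main}.

In case (i) take $S$ trivial. The isotropy group of a nonzero vector is
conjugate to $O(2)$, $(\Z/2)^2$, $\Z/2$ or the trivial group. Each orbit is
thus connected, has dimension at least two, and has nonzero
$H^1(\,\cdot\,;\F_2)$. So it is not a mod $2$ homology sphere.

In case (ii) all the weights of a maximal torus $T$ on $E$ are odd, and the
largest one, $m$, is at least $3$. Let $S\subset T$ be the subgroup of
order $m$. Then $E^S\neq0$, and the normalizer of $S$ is the normalizer
$N(T)$ of $T$. Every element of $N(T)\smallsetminus T$ has square $-1$, so
it fixes no nonzero vector. Hence every $N(T)$ orbit in
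$E^S\smallsetminus\{0\}$ is a disjoint union of two circles.
\end{proof}

\begin{remark}
For representations of $SU(2)$ without zero weights the answer is now
complete. The least possible number of $K$-distinct brake orbits on an
admissible energy surface is $b$ if $E=(\C^2)^b$, and it is infinite for
every other such $E$.
\end{remark}

\end{document}
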